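\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\mR}{\mathcal R}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\var}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ah}{\widehat{\mathrm A}}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Str}{Str}
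\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{Real embeddings and equivariant eta forms for arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu extended the Bismut--Zhang embedding formula to equivariant eta forms, modulo exact forms, for potentials modelled on Clifford multiplication along the submanifold. We prove an embedding formula in which the potential need only be invertible off the submanifold. The codimension is arbitrary, and there is no orientation, Spin$^c$ or geodesic hypothesis. A new term appears: the eta form of a family of Dirac--Schr\"odinger operators on the normal fibres, relative to a finite rank model of its index. The formula is an identity of differential forms on the whole base, with an explicit primitive that commutes with base change.
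\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $Y\subset X$ be closed odd dimensional spin manifolds. The embedding formula of Bismut and Zhang \cite{BZ} says that, modulo $\Z$, the reduced eta invariants of a vector bundle on $Y$ and of its direct image on $X$ differ by a local term. Liu \cite{Liu19} extended it to families with an action of a compact Lie group $G$, where the integer becomes a higher spectral flow in the sense of Dai and Zhang \cite{DZ}. His formula enters the localization formulas of Liu and Ma for eta invariants and eta forms \cite{LM20,LM26}.

To recall it, let $V\to B$ be a fibre bundle with closed fibres $X$, on which $G$ acts fibrewise. Let $W\subset V$ be an invariant subbundle with closed fibres $Y$ and normal bundle $N$. Let $\mF_X$ and $\mF_Y$ be equivariant geometric families on $V$ and $W$, with Clifford modules $\mE_X$ and $\mE_Y$. Let $\mV$ be a \emph{potential}, that is, an odd self-adjoint endomorphism of $\mE_X$ that supercommutes with the Clifford action, and suppose that $\mV$ is invertible off $W$. If $\mA_X$ and $\mA_Y$ are perturbations making the two families of Dirac operators invertible, then \cite[Theorem 0.1]{Liu19} gives, for $g\in G$ and large $T$,
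\begin{multline}\label{liu}
\tilde\eta_g(\mF_X,\mA_X)\equiv\tilde\eta_g(\mF_Y,\mA_Y)+\int_{X^g}\Ah_g(TX)\,\gamma_g\\
+\ch_g\bigl(\mathrm{sf}_G\{D(\mF_X)+\mA_X,\ D(\mF_X)+T\mV+\mA_{T,Y}\}\bigr)
\end{multline}
modulo exact forms, over compact submanifolds of $B$. Here $\gamma_g$ is the Bismut--Zhang current and $\mA_{T,Y}$ is a transplant of $\mA_Y$ to $X$.

This formula requires the fibres to be oriented and $N$ to have even rank and an equivariant Spin$^c$ structure. The embedding has to be totally geodesic and compatible with the horizontal subbundles. Above all, $\mV$ has to satisfy the \emph{fundamental assumption}: along $W$ its kernel is $\Lambda(N^*_\C)\hot\mE_Y$, as a bundle with metric and connection, and its normal derivative is Clifford multiplication. In \cite[Theorem 1.5]{Liu23}, which treats families whose kernels form vector bundles, the totally geodesic condition is traded for a Chern--Simons term, as in \cite{BZ}. The other hypotheses just listed remain, and the identity is again modulo exact forms.

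In this paper we remove these hypotheses and lift the formula to differential forms. A potential that is invertible off $W$ gives a \emph{normal family} of operators $Q=D^N+L(Z)$ on the fibres of $N$. Suppose first that $\mV$ is \emph{nondegenerate}: $\ker\mV|_W$ is a vector bundle on which the derivative of $\mV$ in every nonzero normal direction $Z$ is invertible. Then $L(Z)$ is this derivative. A degenerate $\mV$ is first made conical in an arbitrarily thin tube around $W$, and both $L$ and $\gamma_g$ are defined with this modification.

The family $\mF_Y$ now enters through a \emph{reduction}. This is a family $\mJ$ of smoothing operators that makes $Q\oplus0$ invertible on $L^2(N)\oplus\mE_Y^{\op}$, and so identifies $\mE_Y$ with the index of $Q$. There is a canonical reduction when $\ker Q$ is a vector bundle. Over a compact base, with the orientations and parities of \cite{Liu19}, every potential has a reduction (Proposition \ref{exist}). A reduction has an eta form $\tilde\eta^N_g$ on $W^g$.

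\begin{thm}\label{intro}
Let $\mV$ be any potential that is invertible off $W$, and let $(\mF_Y,\mJ)$ be a reduction of its normal family. For every sufficiently large smooth function $T$ on $B$, the operator $\mA_T$ of \eqref{AT} is a perturbation operator for $\mF_X\sqcup\mF_Y^{\op}$, and for every $g\in G$ we have in $\Omega(B,\C)$
\begin{multline}\label{main}
\tilde\eta_g(\mF_X\sqcup\mF_Y^{\op},\mA_T)=\int_{X^g}\Ah_g(TX)\,\gamma_g
+\int_{Y^g}\Ah_g(TY)\,\tilde\eta^N_g\\
+\int_{Y^g}\widetilde{\Ah}_g\,\vartheta_g+d\Theta_{g,T}.
\end{multline}
The form $\Theta_{g,T}$ is given by \eqref{Theta} and commutes with base change.
\end{thm}

The Chern--Simons form $\widetilde{\Ah}_g$ and the closed form $\vartheta_g$ are defined in \eqref{CS} and \eqref{theta}. No index has to vanish, and $B$ need not be compact. When $\mA_X$ and $\mA_Y$ exist, we obtain a formula with higher spectral flow (Corollary \ref{corsf}). Under the fundamental assumption $\tilde\eta^N_g$ vanishes identically and we recover \eqref{liu} (Corollary \ref{corliu}). In general the new term is not even closed (Example \ref{example}). Because the primitive is natural, the formula also extends to the Cartan model when $G$ acts on $B$ (Corollary \ref{cartan}).

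Our proof treats the embedding formula as an adiabatic limit, in the sense of Bismut and Cheeger \cite{BC}, for the fibration $N\to W$. Zhang \cite{Z} and Feng, Xu and Zhang \cite{FXZ} gave proofs of the Bismut--Zhang formula by geometric reductions, and Liu asks for a proof of \eqref{liu} in that spirit. Perturbing a disjoint union $\mF\sqcup\mF'^{\op}$ is an idea of Bunke and Schick \cite{BS}. Here it opens a spectral gap of order $\sqrt T$, which makes the whole eta form local. We show that the heat supertrace is jointly smooth in its two parameters up to poles of finite order, and then exclude the poles one parameter at a time. Getzler's rescaling \cite{Ge} is therefore needed only pointwise. This use of smoothness up to the boundary follows Melrose \cite{Me}, and the commutator estimates are in the manner of \cite{Be} and \cite[Section 11]{BL}. For the localization of the index of Dirac operators with more general potentials, see \cite{PR,Ma}.

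Section \ref{s1} sets up equivariant eta forms without parity or orientation conditions. Section \ref{s2} constructs the terms of \eqref{main}, states the main result precisely and derives its corollaries. Section \ref{s3} contains the proof.

Repeated indices are summed, and brackets are supercommutators. Fibre integrals and supertraces are linear with respect to forms on the base written on the left. We omit the usual powers of $2\pi\sqrt{-1}$ and $\sqrt\pi$; restoring them multiplies each homogeneous component of \eqref{main} by a constant. If $\alpha=\alpha_1+du\wedge\alpha_0$ with $\alpha_0,\alpha_1$ free of $du$, we put $[\alpha]^{du}=\alpha_0$. On $[0,1]\times B$ we have
\begin{equation}\label{hom}
\alpha|_{u=1}-\alpha|_{u=0}=\int_0^1[d\alpha]^{du}du+d\int_0^1[\alpha]^{du}du.
\end{equation}
We fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and we put $a(\sigma)=1-\chi(\sigma)+\sigma\chi(\sigma)$.

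\section{Equivariant eta forms}\label{s1}

This section fixes the framework. Section \ref{s11} introduces geometric families and their characteristic forms, Section \ref{s12} recalls what we need about the Bismut superconnection, and Section \ref{s13} defines the eta forms.

\subsection{Clifford modules}\label{s11}

Let $\pi:W\to B$ be a fibre bundle with closed fibres $Y$, whose components may have different dimensions. The group $G$ acts fibrewise, all data are $G$-invariant, and $g\in G$ is fixed. A horizontal subbundle $T^HW$ and a metric $g^{TY}$ determine a connection $\nabla^{TY}$. It is the projection to $TY$ of the Levi-Civita connection of any metric on $W$ that induces $g^{TY}$ and makes $T^HW$ orthogonal to $TY$.

\begin{defn}
A \emph{geometric family of degree $0$} consists of $(W,T^HW,g^{TY})$ and a Hermitian bundle $\mE$ on $W$ with a grading $\tau$, an odd skew-adjoint Clifford action $c$ of $TY$, and an even Hermitian Clifford connection $\nabla^\mE$. A family of \emph{degree $1$} has in addition a parallel odd self-adjoint involution $\kappa$ that anticommutes with $c$. In degree $1$ all operators are required to supercommute with $\kappa$.
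\end{defn}

We put $\Str[A]=\tr[\tau A]$ in degree $0$ and $\Str[A]=\frac{\sqrt{-1}}2\tr[\tau\kappa A]$ in degree $1$. In both cases $\Str$ vanishes on supercommutators. An ungraded Clifford module $E$ gives a family of degree $1$ on $E\otimes\C^2$. In terms of the Pauli matrices, $\tau=\mathsf p_3$, $\kappa=\mathsf p_2$, the odd operators are the $A\otimes\mathsf p_1$, and $\Str[A\otimes\mathsf p_1]=\tr[A]$. Thus the even and odd families of \cite{Liu19} have degree $0$ and $1$; in the odd case one first reverses the Clifford action on $\mE_-$ and forgets the grading. We impose no relation between the degree and $\dim Y$. The opposite family $\mF^\op$ is obtained by changing the signs of $\tau$, $c$ and $\kappa$.

For a skew-symmetric endomorphism $A$ of $TY$, put $c(A)=\frac14\la Ae_i,e_j\ra c(e_i)c(e_j)$, where $(e_i)$ is an orthonormal frame. The twisting curvature is $F^\mE=(\nabla^\mE)^2-c(R^{TY})$. Along the fixed point set $W^g$ write $TY=TY^g\oplus TY^\perp$, and let $e_1,\dots,e_\ell$ be an orthonormal frame of $TY^g$. For a potential $\mV$ we define
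\begin{align}
\Str^Y_g[A]&=(4\pi)^{-\ell/2}{\det}^{-1/2}(1-g|_{TY^\perp})\Str[c(e_1)\cdots c(e_\ell)\,gA],\notag\\
\ch_g(\nabla^\mE+\mV)&=\Str^Y_g\bigl[\exp\bigl(-F^\mE-[\nabla^\mE,\mV]-\mV^2\bigr)\bigr],\label{ch}\\
\Ah_g(TY)&={\det}^{1/2}\Bigl(\frac{R^{TY^g}/2}{\sinh(R^{TY^g}/2)}\Bigr)\,
{\det}^{-1/2}\bigl(1-g\,e^{-R^{TY^\perp}}\bigr).\notag
\end{align}
The last two are closed forms on $W^g$. The form $\ch_g$ takes values in the orientation bundle of $TY^g$, so it can be integrated along $Y^g$. We define $\Ah_g$ in the same way for any equivariant Euclidean bundle with connection.

\subsection{Bismut superconnection}\label{s12}

Let $D=D(\mF)$ be the fibrewise Dirac operator of a family $\mF$. For $t>0$ the Bismut superconnection is
\[
\bB_t=tD+\nabla^{\mathrm u}-\frac{c(\mathsf T)}{4t}.
\]
Here $\nabla^{\mathrm u}$ is the unitary connection on the bundle of sections along the fibres, and $\mathsf T(U,U')$ is minus the vertical part of the bracket of the horizontal lifts.

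Define a linear isomorphism $m_t:\Lambda(T^*W)\otimes\C\to\pi^*\Lambda(T^*B)\hot C(TY)$ by
\[
m_t(\alpha\wedge e^{i_1}\wedge\dots\wedge e^{i_j})=t^j\alpha\,c(e_{i_1})\cdots c(e_{i_j}),
\qquad\alpha\in\Lambda(T^*B),\quad i_1<\dots<i_j.
\]
We use the following facts from \cite{B86} and \cite[Sections 10.1--10.3]{BGV}. There are a torsion-free connection $\nabla^0$ on $W$ and a connection ${}^t\nabla$ on $\pi^*\Lambda(T^*B)\hot\mE$ such that, for a frame $(E_j)$ of $TW$ and $e,e'\in TY$,
\begin{gather}
\bB_t=m_t(E^j)\,{}^t\nabla_{E_j},\qquad[{}^t\nabla_U,m_t(\alpha)]=m_t(\nabla^0_U\alpha),\label{B1}\\
\bB_t^2=-t^2\bigl({}^t\nabla_{e_i}^2-{}^t\nabla_{\nabla^{TY}_{e_i}e_i}\bigr)+\tfrac{t^2}4\mathrm{scal}+m_t(F^\mE),\label{B2}\\
t^2({}^t\nabla)^2(e,e')=\tfrac12m_t\bigl(\la R^{TY}e,e'\ra\bigr)+t^2F^\mE(e,e').\label{B3}
\end{gather}
The connection ${}^t\nabla$ differs from a product connection by a one-form with values in $\pi^*\Lambda^{>0}(T^*B)\hot C(TY)$ that is polynomial in $1/t$. These identities are local and algebraic. They hold in every dimension, and also for modules of infinite rank.

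\subsection{Equivariant eta forms}\label{s13}

For oriented families of the usual parity, the next statement is the local family index theorem \cite{B86,BC,Liu17}, with a potential as in \cite{BZ}. We prove it in the present generality at the end of Section \ref{s33}.

\begin{prop}\label{local}
For a potential $\mV$, the form $\Str[g\exp(-(\bB_t+\mV+dt\,\partial_t)^2)]$ extends smoothly to $[0,\infty)\times B$. Its restriction to $t=0$ is $\int_{Y^g}\Ah_g(TY)\ch_g(\nabla^\mE+\mV)$.
\end{prop}

We consider families of odd self-adjoint operators which, in suitable local trivializations of $\pi$, are smooth families of bounded operators on every Sobolev space. Such a family $\mA$ is a \emph{perturbation operator} if $D+\mA$ is invertible.

\begin{defn}
Let $(C_t)_{t>0}$ be a smooth family of such operators. Suppose that, locally uniformly on $B$, it equals a potential $\mV$ for small $t$ and equals $t\mA$ for large $t$, where $\mA$ is a perturbation operator. We put
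\[
\tilde\eta_g(\mF,C)=-\int_0^\infty\Bigl[\Str\bigl[g\exp\bigl(-(\bB_t+C_t+dt\,\partial_t)^2\bigr)\bigr]\Bigr]^{dt}dt\ \in\Omega(B,\C).
\]
For $C_t=t\chi(t)\mA$ we write $\tilde\eta_g(\mF,\mA)$.
\end{defn}

The class of $\tilde\eta_g(\mF,\mA)$ modulo exact forms is the eta form of \cite{Liu19}. We have $\tilde\eta_g(\mF^\op,-\mA)=-\tilde\eta_g(\mF,\mA)$.

Let $\bA$ be one of our superconnections, and let $\lambda_0\ge0$ be a lower bound for the part of $\bA^2$ of form degree $0$. For every integer $q\ge0$,
\begin{equation}\label{contour}
\exp(-\bA^2)=\frac{(-1)^qq!}{2\pi\sqrt{-1}}\int_\Gamma e^{-\lambda}(\lambda-\bA^2)^{-q-1}d\lambda,
\end{equation}
where $\Gamma$ is the boundary of $\{\operatorname{Re}\lambda\ge\lambda_0-1,\ |\operatorname{Im}\lambda|\le1\}$. This shows that the heat supertrace above is smooth and decays exponentially as $t\to\infty$. It is closed, because $\Str$ vanishes on supercommutators. By Proposition \ref{local} the integral converges at $0$, and
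\begin{equation}\label{deta}
d\tilde\eta_g(\mF,C)=\int_{Y^g}\Ah_g(TY)\ch_g(\nabla^\mE+\mV).
\end{equation}
By \eqref{hom} and \eqref{deta}, a smooth path of perturbation operators changes $\tilde\eta_g(\mF,\mA)$ by an exact form.

Call $\mF$ \emph{standard} if it is as in \cite[Section 1]{Liu19}: the base, the fibres and the fixed point sets are oriented, $G$ preserves the orientation of $TY$, and the dimension of each component of $Y$ has the parity of the degree. For a standard family over a compact base, the anomaly formula (\cite{Liu21}, \cite[Theorem 1.6]{Liu19}) states that, modulo exact forms,
\begin{equation}\label{anomaly}
\tilde\eta_g(\mF,\mA')-\tilde\eta_g(\mF,\mA)\equiv\ch_g\bigl(\mathrm{sf}_G\{D+\mA',D+\mA\}\bigr),
\end{equation}
with the Chern character normalized to match our eta forms. It is stated there for pseudodifferential perturbations. It applies to ours because, for small $\nu>0$, the segment from $\mA$ to the smoothing operator $e^{-\nu D^2}\mA e^{-\nu D^2}$ consists of perturbation operators.

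\section{Embedding of equivariant eta forms}\label{s2}

Section \ref{s21} describes the geometry near $W$. Sections \ref{s22} and \ref{s23} construct the current and the normal eta form. The main result and its corollaries are in Section \ref{s24}.

\subsection{Embedding of submersions and potentials}\label{s21}

Let $W\subset V$ be as in the introduction, and let $\mF_X$ be a geometric family on $V$, of either degree. We give $TY$ the induced metric and identify $N$ with the orthogonal complement of $TY$ in $TX|_W$. We choose any horizontal subbundle $T^HW$ and any Euclidean connection $\nabla^N$. On $[0,1]\times W$ put
\begin{equation}\label{nablau}
\overline\nabla=du\,\partial_u+(1-u)\nabla^{TX}|_W+u(\nabla^{TY}\oplus\nabla^N),
\end{equation}
and define
\begin{equation}\label{CS}
\widetilde{\Ah}_g=-\int_0^1\bigl[\Ah_g(TX,\overline\nabla)\bigr]^{du}du.
\end{equation}
Then $d\widetilde{\Ah}_g=\Ah_g(TX)-\Ah_g(TY)\Ah_g(N)$ on $W^g$. Under the totally geodesic condition of \cite{Liu19}, $\widetilde{\Ah}_g=0$.

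Let $\pi_N:N\to W$ be the projection and let $\delta$ be a small positive smooth function on $B$. The fibrewise exponential map identifies $\mU_{3\delta}=\{(y,Z)\in N:|Z|<3\delta\}$ with a neighbourhood of $W$. We put $\rho_\delta=1-\chi(|Z|/\delta)$. Suppose that over $\mU_{3\delta}$ we have an orthogonal splitting $\mE_X=\mK\oplus\mK'$ into graded Clifford submodules. We identify $\mK$ and $\mK'$ with the pull-backs of their restrictions to $W$, by parallel transport along the normal geodesics for the projected connections.

\begin{defn}\label{conc}
A smooth path of potentials $(\mV_s)_{s\ge0}$ with $\mV_0=0$ \emph{concentrates along $W$} if, for some such splitting, the following hold for large $s$, locally uniformly on $B$.
\begin{enumerate}
\item[(a)] Outside $\mU_\delta$, $\mV_s/s$ is invertible and independent of $s$.
\item[(b)] On $\mU_{3\delta}$,
\[
\mV_s(y,Z)=\bigl(L(y,sZ)+s\mR(y,Z)\bigr)\oplus s\mV'(y,Z),
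\]
where $L,\mR,\mV'$ are smooth potentials, $\mV'$ is invertible and $\mR=O(|Z|^2)$. The potential $L$ is defined on all of $N$, and for $|Z|\ge1$ it is invertible and homogeneous of degree one in $Z$.
\end{enumerate}
\end{defn}

We are free to decrease $\delta$. We do so until $|\mR(y,Z)|$ is at most half of the smallest singular value of $|Z|L(y,Z/|Z|)$ on $\mU_{3\delta}$.

Every potential $\mV$ that is invertible off $W$ gives such a path.

\smallskip
\emph{Nondegenerate potentials.} Let $\mK$ be the spectral subbundle of $\mV^2$ that extends $\ker\mV|_W$. By Taylor's formula, $\mV_s=s\mV$ concentrates along $W$, and $L(Z)$ is the normal derivative of $\mV$ on its kernel.

\smallskip
\emph{Arbitrary potentials.} Take $\mK=\mE_X$, put $r=\delta\,a(|Z|/\delta)$, and define
\[
\mV_s=s\chi(s\delta)\,\chi(2s|Z|)\,\frac{|Z|}r\,\mV\Bigl(y,\frac{rZ}{|Z|}\Bigr)\ \text{ on }\mU_{3\delta},
\qquad\mV_s=s\chi(s\delta)\mV\ \text{ outside }\mU_{2\delta}.
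\]
This path satisfies Definition \ref{conc} with $\delta/3$ in place of $\delta$, with $\mR=0$ and $L(y,Z)=\chi(2|Z|)\,\delta^{-1}|Z|\,\mV(y,\delta Z/|Z|)$.

\smallskip
From now on we fix a path that concentrates along $W$. Over $W$, put $A=\nabla^{TX}-\nabla^{TY}\oplus\nabla^N$. Let $\nabla^\mK$ and $\nabla^{\mK'}$ be the projections of $\nabla^{\mE_X}-c(A)$ to $\mK|_W$ and $\mK'|_W$. They are Clifford connections for $\nabla^{TY}\oplus\nabla^N$.

\subsection{The Bismut--Zhang current}\label{s22}

Let $N^g\to W^g$ be the fixed part of $N$. We apply \eqref{ch} to the Clifford module $\pi_N^*\mK$ over $\pi_N^*(TY\oplus N)$, listing the frame of $TY^g$ before that of $N^g$, and put
\begin{equation}\label{theta}
\vartheta_g=\int_{N^g}\ch_g(\pi_N^*\nabla^\mK+L).
\end{equation}
The integrand has Gaussian decay, so $\vartheta_g$ is a closed form on $W^g$. On $[0,\infty)\times V^g$ put
\[
\beta=\ch_g(\nabla^{\mE_X}+ds\,\partial_s+\mV_s).
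\]
The next result is a version of the convergence theorems of \cite{B90} and \cite[Theorem 1.2]{BZ}.

\begin{prop}\label{current}
For $\alpha\in\Omega(V^g)$, the form $\int_{X^g}\beta\wedge\alpha$ extends smoothly to $\var=0$ in the variable $\var=1/s$. Its restriction to $\var=0$ is $\int_{Y^g}\vartheta_g\wedge\alpha$.
\end{prop}

\begin{proof}
Outside $\mU_\delta$, $\beta$ and its derivatives are $O(e^{-c/\var^2})$. So we may assume that $\alpha$ is supported in $\mU_{3\delta}$. Substitute $Z=\var\zeta$ in the fibre integral. The potential on $\mK$ becomes $L(\zeta)+\mR(\var\zeta)/\var$, which is smooth up to $\var=0$.

Let $\mathbf F$ be the pull-back of the twisting curvature of $\nabla^{\mE_X}+ds\,\partial_s+\mV_s$, and let $\mathbf F^L$ be the twisting curvature of $\pi_N^*\nabla^\mK+L$. Put $E=1\oplus\var$ on $\mK\oplus\mK'$. Then $E(\lambda-\mathbf F)E$ is smooth up to $\var=0$, with derivatives bounded by polynomials in $|\zeta|$ and $|\lambda|$. At $\var=0$ it equals, modulo $d\var$,
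\[
\begin{pmatrix}\lambda-\mathbf F^L-\theta_{12}\theta_{21}&-\theta_{12}\mV'\\-\mV'\theta_{21}&-\mV'^2\end{pmatrix},
\]
where $\theta_{12},\theta_{21}$ are the off-diagonal blocks of $\nabla^{\mE_X}|_W$. The Schur complement of the lower right block is $\lambda-\mathbf F^L$.

Now use \eqref{contour} with $q=0$. We can take $\lambda_0\ge c|\zeta|^2-C$. On $\Gamma$, the part of $E(\lambda-\mathbf F)E$ of form degree $0$ has an inverse of norm $O(1+|\lambda|)$, and the rest is nilpotent. Since $(\lambda-\mathbf F)^{-1}=E\,(E(\lambda-\mathbf F)E)^{-1}E$, it follows that $e^{-\mathbf F}$ is smooth up to $\var=0$, with all derivatives $O(e^{-c|\zeta|^2/2})$. Its restriction to $\var=0$ is $e^{-\mathbf F^L}\oplus0$. Integration in $\zeta$ gives the result.
\end{proof}

Hence $\gamma_g=-\int_0^\infty[\beta]^{ds}ds$ is a well-defined current on $V^g$. For $\mV_s=s\mV$ it is the current of \cite[Definition 2.3]{Liu19}. The form $\int_{X^g}\Ah_g(TX)\gamma_g$ is smooth, and since $\beta$ is closed,
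\begin{equation}\label{dgamma}
d\int_{X^g}\Ah_g(TX)\gamma_g=\int_{X^g}\Ah_g(TX)\ch_g(\nabla^{\mE_X})-\int_{Y^g}\Ah_g(TX)\,\vartheta_g.
\end{equation}

\subsection{The normal family}\label{s23}

For $y\in W$, let $D^N$ be the Euclidean Dirac operator on $L^2(N_y,\mK_y)$, and put $Q=D^N+L(y,Z)$. The operator $Q^2$ differs from $-\Delta+L^2$ by a bounded endomorphism. So $Q$ is self-adjoint on $\{f\in L^2:\partial f,\ |Z|f\in L^2\}$ and has compact resolvent. If $f$ lies in this domain and $Qf$ is a Schwartz function, then so is $f$. Moreover $Q$ anticommutes with $c(TY)$.

\begin{defn}
Let $\mF_Y$ be a geometric family on $(W,T^HW,g^{TY})$ of the same degree as $\mF_X$. Put $\mH_y=L^2(N_y,\mK_y)\oplus\mE_{Y,y}^\op$, and extend operators on the first summand by zero. Let $\mJ$ be a family of odd self-adjoint operators on $\mH$ that anticommute with $c(TY)$, whose kernels are Schwartz functions of the normal variables and depend smoothly on $y$. We call $(\mF_Y,\mJ)$ a \emph{reduction} if $Q+\mJ$ is invertible for all $y$.
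\end{defn}

\begin{prop}\label{exist}
\textup{(i)} If $\dim\ker Q$ is locally constant, there is a canonical reduction with $\mE_Y=\ker Q$.

\textup{(ii)} If $B$ is compact, $TY$ has a $G$-invariant orientation, and $\dim Y$ has the parity of the degree, then a reduction exists.
\end{prop}

\begin{proof}
(i) Give $\ker Q$ the projected connection. The inclusion $j:\mE_Y^\op\to L^2(N,\mK)$ is odd and anticommutes with $c(TY)$. Take $\mJ=j+j^*$.

(ii) This is the usual stabilization argument. Let $\mC$ be the Clifford algebra bundle generated by $c(TY)$ and, in degree $1$, by $\kappa$. It has an even number of generators, so it has a $G$-invariant chirality element $\Gamma_0$. The involution $\tau\Gamma_0$ splits $L^2(N,\mK)$ into two $\mC$-modules $H_\pm$. The operator $\Gamma_0Q$ is $\mC$-linear and exchanges them. Let $Q_+:H_+\to H_-$ be its restriction.

By compactness and the Peter--Weyl theorem, there is a finite dimensional invariant space $E$ of smooth sections of $H_-$, compactly supported in $N$, that spans $\operatorname{coker}Q_+$ at every point. Let $F=\mC\otimes E$, with the evaluation map $e:F\to H_-$. Then $K=\ker(Q_++e)\subset H_+\oplus F$ is a $\mC$-module of finite rank. With $P^K$ the orthogonal projection and $j=e+P^K$, the map
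\[
Q_++j:H_+\oplus F\longrightarrow H_-\oplus K
\]
is invertible. Take $\mE_Y^\op=F\oplus K$, graded by $\Gamma_0\oplus(-\Gamma_0)$ and equipped with any invariant Clifford connection, and take $\mJ=\Gamma_0(j+j^*)$.
\end{proof}

Fix a reduction. The connections $\nabla^N$, $\nabla^\mK$ and $\nabla^{\mE_Y}$ induce a Clifford connection $\nabla^\mH$ on $\mH$. For $\sigma>0$ put
\begin{equation}\label{Phi}
\Phi=\sigma D^N-\frac{c(R^NZ)}{4\sigma}+a(\sigma)L+\sigma\chi(\sigma)\mJ.
\end{equation}
The first two terms, added to $\nabla^\mH$, give the Bismut superconnection of $N\to W$. On $(0,\infty)\times W^g$ put
\[
F^N=(\nabla^\mH+d\sigma\,\partial_\sigma+\Phi)^2-c(R^{TY}),\qquad\omega^N=\Str^Y_g[\exp(-F^N)].
\]
The form $\omega^N$ is closed. We show at the end of Section \ref{s33} that it decays rapidly as $\sigma\to\infty$ and extends smoothly to $\sigma=0$, where it restricts to $\Ah_g(N)\vartheta_g-\ch_g(\nabla^{\mE_Y})$. The \emph{normal eta form}
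\[
\tilde\eta_g^N=-\int_0^\infty[\omega^N]^{d\sigma}d\sigma
\]
therefore satisfies
\begin{equation}\label{detaN}
d\tilde\eta^N_g=\Ah_g(N)\,\vartheta_g-\ch_g(\nabla^{\mE_Y}).
\end{equation}

\begin{prop}\label{cliff}
Suppose that $L$ is linear in $Z$ and parallel, and that $L(Z)^2=|Z|^2$. Then $\ker Q$ is a vector bundle, and for the canonical reduction
\[
\tilde\eta^N_g=0,\qquad\vartheta_g=\Ah_g(N)^{-1}\ch_g(\nabla^{\mE_Y}).
\]
\end{prop}

\begin{proof}
The operators $c(Z)$ and $L(Z)$ satisfy the relations of $Z^*\wedge-\iota_Z$ and $Z^*\wedge+\iota_Z$, which generate $\End\Lambda(N_\C^*)$. Hence $\mK=\Lambda(N^*_\C)\hot E$ for a Clifford module $E$ over $TY$, compatibly with the connections. In exterior degree $j$ we have $Q^2=-\Delta+|Z|^2+2j-\operatorname{rk}N$. So $\ker Q=e^{-|Z|^2/2}E$, and $\mE_Y\cong E$.

Now $\mH=\mH_0\hot\mE_Y$, where $\mH_0$ is the sum of $L^2(N,\Lambda(N^*_\C))$ and an odd trivial line, and $\Phi$ acts on $\mH_0$. By the Bianchi identity, $[\nabla^\mH,\Phi]=0$. Thus
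\[
F^N=(\nabla^{\mH_0})^2+\Phi^2+d\sigma\wedge\partial_\sigma\Phi+F^{\mE_Y}.
\]
All terms except $\partial_\sigma\Phi$ preserve the grading of $\mH_0$. So $[\exp(-F^N)]^{d\sigma}$ reverses it, and $[\omega^N]^{d\sigma}=0$. The second identity, which is the formula of Mathai and Quillen \cite{MQ}, follows from \eqref{detaN}.
\end{proof}

The hypothesis of Proposition \ref{cliff} is an intrinsic form of the fundamental assumption. It makes sense in odd codimension. For instance, let $E$ be a graded Clifford module with grading $\tau_E$, regarded as ungraded, and let $f$ be an invariant function whose fibrewise gradient has length one on $W=f^{-1}(0)$. Then $\mV=f\tau_E\otimes\mathsf p_1$ satisfies it. This is a smooth version, for families, of the domain walls of \cite{FFMOYY}.

\begin{exam}\label{example}
Let $G$ be trivial, $V=B\times S^2$ and $W=B\times\{p\}$. Twist the spinors of $S^2$ by $\xi_+\oplus\xi_-$, where $\xi_+$ is the trivial line bundle and $\xi_-$ has degree one. Let $\mV=v+v^*$, where the section $v$ of $\xi_-$ vanishes only at $p$ and has isometric derivative there. On $\xi_\pm$ take connections pulled back from $S^2$, plus $\pm\sqrt{-1}\,\alpha$ for a real one-form $\alpha$ on $B$. Put $x=\sqrt{-1}\,d\alpha$.

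Here $\ker Q$ is a line, and Duhamel's formula in \eqref{theta} gives
\[
\vartheta=\pm\int_0^1e^{(2t-1)x}dt=\pm\frac{\sinh x}x,
\]
the sign being the index of $Q$. If we give $\ker Q$ any connection, with curvature $F$, then $d\tilde\eta^N=\pm(\sinh x/x-e^{-F})$. This vanishes only if $F=0$ and $x^2=0$. So when $(d\alpha)^2\ne0$, the new term in \eqref{main} is not closed, whichever connection is chosen.
\end{exam}

\subsection{Main result}\label{s24}

Let $\mF=\mF_X\sqcup\mF_Y^\op$. We fix $\delta$ small enough for Lemma \ref{deform} below. On the tube write $dv_X=\mathsf j\,dv_Ydv_N$. Define $S_\var:L^2(Y,\mH)\to L^2(X,\mE_X)\oplus L^2(Y,\mE_Y^\op)$ to be the identity on $\mE_Y^\op$ and
\[
(S_\var f)(y,Z)=\rho_{\delta/4}\,\mathsf j^{-1/2}\,\var^{-\operatorname{rk}N/2}f(y,Z/\var)
\]
on $L^2(N,\mK)$. Put
\begin{equation}\label{AT}
\mJ_\var=S_\var\mJ S_\var^*,\qquad\mA_T=\var^{-1}(\mV_{1/\var}+\mJ_\var),\qquad\var=T^{-1/2}.
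\end{equation}
For a nondegenerate potential, $\mA_T=T\mV+\sqrt T\mJ_\var$. Theorem \ref{intro} is the following statement, applied to the paths of Section \ref{s21}.

\begin{thm}\label{mainthm}
Let $(\mV_s)$ concentrate along $W$, and let $(\mF_Y,\mJ)$ be a reduction. There is a continuous function $T_0>1$ on $B$ with the following property. For every smooth function $T>T_0$, the operator $\mA_T$ is a perturbation operator for $\mF$, and \eqref{main} holds in $\Omega(B,\C)$ for all $g\in G$, with $\Theta_{g,T}$ given by \eqref{Theta}.

The conditions on $\delta(b)$ and $T(b)$ involve only the data on the fibre over $b$. If all the data, including $\delta$ and $T$, are pulled back by a smooth map to $B$, then so is every term of \eqref{main}, and so is $\Theta_{g,T}$.
\end{thm}

\begin{cor}\label{corsf}
Suppose in addition that $B$ is compact and that $\mF_X$ and $\mF_Y$ are standard, with perturbation operators $\mA_X$ and $\mA_Y$. For large $T$, modulo exact forms,
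\begin{multline*}
\tilde\eta_g(\mF_X,\mA_X)\equiv\tilde\eta_g(\mF_Y,\mA_Y)+\int_{X^g}\Ah_g(TX)\gamma_g
+\int_{Y^g}\Bigl(\Ah_g(TY)\tilde\eta^N_g+\widetilde{\Ah}_g\vartheta_g\Bigr)\\
+\ch_g\bigl(\mathrm{sf}_G\{D(\mF)+(\mA_X\oplus-\mA_Y),\ D(\mF)+\mA_T\}\bigr).
\end{multline*}
\end{cor}

\begin{proof}
Apply \eqref{anomaly} to $\mF$ and use \eqref{main}.
\end{proof}

The restriction to standard families comes only from the quoted formula \eqref{anomaly}.

\begin{cor}\label{corliu}
Under the hypotheses of \cite[Theorem 0.1]{Liu19}, formula \eqref{main} becomes
\[
\tilde\eta_g(\mF,\mA_T)=\int_{X^g}\Ah_g(TX)\gamma_g+d\Theta_{g,T},
\]
and it implies \eqref{liu}.
\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{cliff} and $\widetilde{\Ah}_g=0$. For the second, we may assume that $B$ is compact. Recall that $\mA_{T,Y}=J_T\mA_YJ_T^*$, where $J_T:L^2(Y,\mE_Y)\to L^2(X,\mE_X)$ is the isometry given by a cut-off Gaussian. Consider
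\[
\mA^{\nu,\mu}=\begin{pmatrix}T\mV+\nu\mA_{T,Y}&\mu J_T\\\mu J_T^*&-\nu\mA_Y\end{pmatrix}.
\]
The difference $\mA^{1,\sqrt T}-\mA_T$ is bounded uniformly in $T$, while $|D(\mF)+\mA_T|\ge c\sqrt T$ by Proposition \ref{gap}. So the segment between these two operators consists of perturbation operators.

We claim that $\mA^{1,\mu}$ is a perturbation operator for all $\mu\in\R$ when $T$ is large. Let $A_1,\dots,A_4$ be the blocks of $D(\mF_X)+T\mV$ with respect to $\operatorname{Im}J_T\oplus(\operatorname{Im}J_T)^\perp$. The estimates of \cite[Section 9]{BL}, as used in \cite[Section 4b)]{BZ} and \cite[Proposition 2.6]{Liu19}, give
\begin{gather*}
\|(J_T^*A_1J_T-D(\mF_Y))f\|\le CT^{-1/2}\|f\|_{H^1},\qquad\|A_3J_Tf\|\le C\|f\|_{H^1},\\
\|f'\|+\|A_2f'\|\le CT^{-1/2}\|A_4f'\|\quad\text{for }f'\perp\operatorname{Im}J_T.
\end{gather*}
Put $M=D(\mF_Y)+\mA_Y$. The square of $\left(\begin{smallmatrix}M&\mu\\\mu&-M\end{smallmatrix}\right)$ is $M^2+\mu^2$, so this operator is bounded below from $H^1$ to $L^2$, uniformly in $\mu$. If $(J_Tf_1+f',f_2)$ lies in the kernel of $D(\mF)+\mA^{1,\mu}$, then for large $T$
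\[
\|(f_1,f_2)\|_{H^1}\le C\|A_2f'\|\le CT^{-1/2}\|A_4f'\|=CT^{-1/2}\|A_3J_Tf_1\|\le CT^{-1/2}\|f_1\|_{H^1}.
\]
So $f_1$, $f_2$ and $f'$ vanish, which proves the claim. Therefore
\[
\tilde\eta_g(\mF,\mA_T)\equiv\tilde\eta_g(\mF,\mA^{1,0})=\tilde\eta_g(\mF_X,T\mV+\mA_{T,Y})-\tilde\eta_g(\mF_Y,\mA_Y),
\]
and \eqref{anomaly} for $\mF_X$ gives \eqref{liu}.
\end{proof}

Now let $G$ act nontrivially on $B$, with all data invariant, including $\delta$ and $T$. Theorem \ref{mainthm} applies over $B^g$ to the closed subgroup generated by $g$. Let $H$ be the centralizer of $g$, with Lie algebra $\mathfrak h$.

\begin{cor}\label{cartan}
The terms of \eqref{main} and the form $\Theta_{g,T}$ have canonical extensions to $H$-invariant formal power series on $\mathfrak h$ with values in $\Omega(B^g,\C)$. These satisfy \eqref{main} with $d$ replaced by the Cartan differential.
\end{cor}

\begin{proof}
Let $P\to S$ be a principal $H$-bundle with connection, and let $f:P\to B^g$ be equivariant. Using the connection, all our data descend to the fibre bundle $(f^*V)/H\to S$, on which $g$ acts fibrewise. The data on the fibres are unchanged, so Theorem \ref{mainthm} applies. It gives an identity between forms on $S$ that are natural with respect to $P$, its connection and $f$. By \cite[Theorem 7.28]{FH}, the complex of such natural forms is the basic subcomplex of the Weil model of $B^g$, that is, the Cartan complex. Apply this in each degree.
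\end{proof}

This way of extending eta forms corresponds to Goette's description of infinitesimal eta invariants as universal eta forms \cite{Go}. We make no claim about the convergence of the series.

\section{Proof of Theorem \ref{mainthm}}\label{s3}

In Section \ref{s31} we deform the data to a model near $W$ and prove that $\mA_T$ is a perturbation operator. In Sections \ref{s32} and \ref{s33} we study the heat supertrace of the model as $\var\to0$. Section \ref{s34} assembles the formula.

\subsection{Deformation to the model, and the spectral gap}\label{s31}

Choose a metric on $B$, and let $g^{TV}$ and $g^{TW}$ be the resulting submersion metrics. Using $\nabla^N$, give the total space of $N$ the metric $g^{TN}=\pi_N^*g^{TW}\oplus g^N$. We say that the data are of \emph{model type} if over $\mU_\delta$ the following hold:
\begin{itemize}
\item $g^{TX}$ and $T^HV$ are induced by $g^{TN}$, so that $TX=\pi_N^*(TY\oplus N)$;
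\item $\mE_X=\pi_N^*(\mK\oplus\mK')$ as a Clifford module, and $\nabla^{\mE_X}=\pi_N^*(\nabla^\mK\oplus\nabla^{\mK'})+c(A)$, where $A=\nabla^{TX}-\pi_N^*(\nabla^{TY}\oplus\nabla^N)$;
\item $\mR=0$.
\end{itemize}

The bracket of the lifts to $N$ of two vector fields $U,U'$ on $W$ has vertical part $-R^N(U,U')Z$. By the Koszul formula, the only nonzero components of $A$ in the model are, up to skew symmetry,
\[
\la A(U)e,n\ra=-\tfrac12\la R^N(U,e)Z,n\ra,\qquad\la A(n)e,e'\ra=\tfrac12\la R^N(e,e')Z,n\ra,
\]
for $U\in TW$, $e,e'\in TY$ and $n\in N$. In particular $A$ vanishes on $W$. Also $\mathsf T^V=\mathsf T^W+R^NZ$ and $\mathsf j=1$. Substituting these in the definition of the Bismut superconnection of $\mF_X$, we find on sections of $\mK$ over $\mU_\delta$
\begin{equation}\label{split}
\bB_t=\bB_t^\mH+tD^N-\frac1{4t}\,m_t\bigl(c(R^NZ)\bigr).
\end{equation}
Here $\bB^\mH_t$ is the Bismut superconnection of $W\to B$ with coefficients in $\mH$. We have extended $m_t$ to forms with values in operators that supercommute with $c(TY)$.

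\begin{lemma}\label{deform}
For small $\delta$ there is a geometric family on $[0,1]\times V\to[0,1]\times B$, with a path of potentials satisfying \textup{(a)} and \textup{(b)} of Definition \ref{conc}, that is the given one at $u=0$ and is of model type at $u=1$. The data $L$ and $\nabla^\mK$ are pulled back from $W$, and $\nabla^{TX}$ restricts to \eqref{nablau} on $[0,1]\times W$. The construction commutes with base change.
\end{lemma}

\begin{proof}
We keep the coordinates on the tube and the identification $\mE_X=\pi_N^*(\mK\oplus\mK')$ fixed. Let $g^{TX}_u$ and $T_u^HV$ be induced by $(1-u\rho_\delta)g^{TV}+u\rho_\delta\,g^{TN}$, and let $\partial_u$ be horizontal. These data do not depend on the metric on $B$. Along $W$ the metric $g_u^{TX}$ is independent of $u$, and the right-hand side of the Koszul formula is linear in the metric. This gives \eqref{nablau}.

Let $I,I':\pi_N^*(TY\oplus N)\to TX$ be the parallel transport for $\nabla^{TX}$ along normal geodesics and the identification in the model. Both are the identity on $W$, so $I+u\rho_\delta(I'-I)$ is invertible when $\delta$ is small. Let $I_u$ be the isometric part of its polar decomposition with respect to $g^{TX}_u$. We use $I_u$ to transport the Clifford action from $\pi_N^*(TY\oplus N)$ to $TX$, and to define $A$ on $[0,1]\times\mU_{3\delta}$.

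At $u=0$ we have $\nabla^{\mE_X}=\pi_N^*(\nabla^\mK\oplus\nabla^{\mK'})+c(A)+\theta$. The one-form $\theta$ commutes with the Clifford action, and its pull-back to $W$ is off-diagonal. Take the connection
\[
du\,\partial_u+\pi_N^*(\nabla^\mK\oplus\nabla^{\mK'})+c(A)+(1-u\rho_\delta)\theta
\]
and the potentials $\mV_s-su\rho_\delta\mR$. Nothing changes outside $\mU_{2\delta}$.
\end{proof}

The proof of Proposition \ref{current} uses only (a) and (b), so it applies to the deformed family. We define $\mJ_\var$ for this family with the Jacobian of $g_u^{TX}$, and write $D=D(\mF)$.

For $0<h\le2\var$ we have
\[
(hD+\mV_{1/\var})^2=h^2D^2+\mV_{1/\var}^2+h\,c(e_i)\nabla_{e_i}\mV_{1/\var},\qquad|\nabla\mV_{1/\var}|\le C/\var.
\]
Together with the Lichnerowicz formula this gives, locally uniformly on $B$,
\begin{equation}\label{basic}
\|h\nabla f\|+\|\mV_{1/\var}f\|\le C\bigl(\|(hD+\mV_{1/\var})f\|+\|f\|\bigr).
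\end{equation}

\begin{prop}\label{gap}
Put $P_\var=\var D+\mV_{1/\var}+\mJ_\var=\var(D+\mA_T)$. Over a compact subset of $[0,1]\times B$ there is $c>0$ such that $\|P_\var f\|\ge c\|f\|$ for all small $\var$.
\end{prop}

\begin{proof}
Let $\|f\|=1$ and $\|P_\var f\|\le1$. Since $\mJ_\var$ is uniformly bounded, \eqref{basic} shows that $\var\nabla f$ and $\mV_{1/\var}f$ are bounded in $L^2$. Let $\Pi$ be the identity on $Y$, and $\rho_{\var^{2/3}}$ times the projection onto $\mK$ on $X$. We have $|\mV_{1/\var}|\ge c\var^{-1/3}$ on $\mK'$ and wherever $|Z|\ge\var^{2/3}$. Hence $\|f-\Pi f\|=O(\var^{1/3})$. Moreover
\[
[\var D,\Pi]=O(\var^{1/3}),\qquad[\mV_{1/\var},\Pi]=0,\qquad[\mJ_\var,\Pi]=O(\var^\infty),
\]
so $\|P_\var\Pi f\|\le\|P_\var f\|+O(\var^{1/3})$.

Write $\Pi f=S_\var f_1$, with $f_1$ supported in $|Z|\le2\var^{-1/3}$. On the support of $\Pi f$ we have $\mR/\var=O(\var^{1/3})$. The operator $\var D$ differs there from $\var(D^\mH+D^N)$ by $O(|Z|)\var\nabla+O(\var)$, where $D^\mH$ is the Dirac operator on $Y$ with coefficients in $\mH$. Thus
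\[
\|P_\var\Pi f\|=\|(\var D^\mH+Q+\mJ)f_1\|+O(\var^{1/3}).
\]
Finally $[\var D^\mH,Q+\mJ]=\var\,c(e_i)\nabla^\mH_{e_i}(L+\mJ)$, which is $O(\var^{2/3})$ on $f_1$. Therefore
\[
\|(\var D^\mH+Q+\mJ)f_1\|^2\ge\|(Q+\mJ)f_1\|^2-O(\var^{2/3}).
\]
The inverse of $Q+\mJ$ is bounded on compact subsets of $W$, and the result follows.
\end{proof}

Choose a continuous function $\var_0:B\to(0,1)$ such that, for $\var<\var_0(b)$, conditions (a) and (b) hold at $s=1/\var$ and $P_\var$ is invertible for all $u$. Put $T_0=\var_0^{-2}$ and $B'=\{(\var,b):0<\var<\var_0(b)\}$.

\subsection{Regularity of the heat supertrace}\label{s32}

Here and in Section \ref{s33} the data are of model type. Let $\bB_t$ be the Bismut superconnection of $\mF$. Over $(0,\infty)\times B'$ put
\begin{equation}\label{A}
\bA=\bB_{\sigma\var}+a(\sigma)\mV_{1/\var}+\sigma\chi(\sigma)\mJ_\var+d\sigma\,\partial_\sigma+d\var\,\partial_\var,
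\qquad\omega=\Str[g\exp(-\bA^2)].
\end{equation}
Let $h=\var\sigma/a(\sigma)$. Then $h=\var\sigma$ for $\sigma\le1$, $\var\le h\le2\var$ for $\sigma\ge1$, and $h=\var$ for $\sigma\ge2$.

\begin{prop}\label{reg}
For some integer $M$, the form $h^M\omega$ extends smoothly to $\sigma\ge0$, $\var\ge0$. All its derivatives are $O(\sigma^{-\infty})$ as $\sigma\to\infty$, locally uniformly in $\var\ge0$ and $b$.
\end{prop}

\begin{proof}
We work over a small closed ball in $B$, with $\var$ small. For $\var$ bounded away from $0$ the same proof applies, with the weight $w$ below replaced by $1$. Trivialize the family by horizontal transport along rays. This respects the $G$-action and, near $W$, the vector bundle $N$ and the splitting $\mK\oplus\mK'$. We measure distances in $X\sqcup Y$ through its map to $X$. We have $\bA^2=a(\sigma)^2P^2+\mN$, where $\mN$ has positive form degree and
\[
P=hD+\mV_{1/\var}+(h/\var)\chi(\sigma)\mJ_\var.
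\]

\emph{Step 1: weighted estimates.} Let $\mathsf d$ be the following endomorphism. It is $0$ on $Y$, and $1$ on $\mK'$ and outside $\mU_\delta$. On $\mK$ it is a function that equals $|Z|$ near $W$ and is smooth and positive off $W$. Put $w=(1+\mathsf d^2/\var^2)^{1/2}$. Then $w$ commutes with $c$ and with $\mV_{1/\var}$, and $w^2$ is comparable to $1+\mV_{1/\var}^2$. Fix an embedding $\Psi$ of $X$ in a Euclidean space. For a base point $x_0\in X\sqcup Y$ put
\[
\varrho(x)=\bigl(1+|\Psi(x)-\Psi(x_0)|^2/h^2\bigr)^{1/2}.
\]
For $i\ge1$, the derivatives $(h\nabla)^i$ of $w$, $\varrho$ and $\mV_{1/\var}$ are uniformly bounded. They are block diagonal over $\mU_\delta$, because $\mK\oplus\mK'$ is parallel there. For $k\ge0$ and $l\in\Z$, let $\mB^{k,l}$ be the Sobolev space with norm
\[
\|f\|_{k,l}=\sum_{i+j\le k}\|\varrho^lw^j(h\nabla)^if\|,
\]
and let $\mB^{-k,-l}$ be its dual.

For $\sigma\ge1$, the operator $\mJ_\var$ is local in $y$, and its kernel is a Schwartz function of the normal variables divided by $h$. So it is uniformly bounded on each $\mB^{k,l}$, and $\|[\mJ_\var,\varrho^l]f\|\le C\|\varrho^{l-1}f\|$. Apply \eqref{basic}, which also holds for tensor-valued sections, to $\varrho^lw^j(h\nabla)^if$. The commutator terms are bounded by $\|f\|_{i+j,l}$. Hence
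\[
\|f\|_{k+1,l}\le C\bigl(\|Pf\|_{k,l}+\|f\|_{k,l}\bigr),\qquad k\ge0.
\]
Since $P$ is self-adjoint and $\|[P,\varrho^l]f\|\le C\|f\|_{0,l-1}$, we also have
\[
\operatorname{dist}(\mu,\operatorname{Sp}P)\,\|f\|_{0,l}\le\|(P-\mu)f\|_{0,l}+C\|f\|_{0,l-1}.
\]
By induction on $l$ and $k$, and by duality, for $\lambda$ on the contour of \eqref{contour} the resolvent
\begin{equation}\label{res}
(\lambda-a^2P^2)^{-1}:\mB^{k,l}\longrightarrow\mB^{k+2,l},\qquad k,l\in\Z,
\end{equation}
has norm bounded by a polynomial in $\sigma$ and $|\lambda|$.

\emph{Step 2: derivatives in the parameters.} Cover $X$ by finitely many charts of two kinds. Those of the first kind are product charts $x=(y,Z)$ in $\mU_\delta$, with frames adapted to $\mK\oplus\mK'$. We use them for all base points with $y_0$ in a compact set and $|Z|\le3\delta/4$, including the base points in $Y$. There we write $x_0=(y_0,\var\zeta)$ and take the parameters $p=(b,\sigma,\var,y_0,\zeta)$. Those of the second kind are at positive distance from $\mU_{\delta/2}$. There we take $p=(b,\sigma,\var,x_0)$ and put $\zeta=0$. In both cases
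\begin{equation}\label{zeta}
1+|\zeta|\le Cw\varrho.
\end{equation}

Let $\phi,\phi'$ be cut-off functions in the chart, with $\phi=1$ near $\operatorname{supp}\phi'$ and $\phi'=1$ near the compact set of base points. Put $v=(x-x_0)/h$. Let $\partial_j$ and $\partial_j'$ be the derivatives with respect to $p_j$ at fixed $x$ and at fixed $v$, sections being treated as half-densities. Put
\[
\mD_j=\phi\,\partial_j'+(1-\phi)\partial_j.
\]
Call a family of operators \emph{moderate} if there is $n$ such that, for all $k$ and $l$, its norm from $\mB^{k+n,l+n}$ to $\mB^{k,l}$ is bounded by a polynomial in $\sigma$ and $|\lambda|$. Call it \emph{tempered} if it and all its iterated commutators with the $\mD_j$ are moderate. Tempered families form an algebra.

We claim that $P$ is tempered. First write $\phi'P\phi'$ in the coordinate $v$, where commutation with $\mD_j$ differentiates the coefficients and the kernel. At fixed $v$, all $p$-derivatives of $x=x_0+hv$ are $O(1+|v|+|\zeta|)$. In charts of the first kind the same holds for $Z/\var=\zeta+(h/\var)v^N$. The derivatives of $L$ grow at most linearly, and the kernel of $\mJ$ is Schwartz. Negative powers of $\var$ occur only on $\mK'$ or in charts of the second kind, where $\var^{-1}\le Cw$. By \eqref{zeta}, $\phi'P\phi'$ is tempered.

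Next, every iterated commutator of $P-\phi'P\phi'$ is a sum of products of moderate operators, a negative power of $h$, and at least one function that vanishes near the base points. On the support of that function $h^{-1}\le C\varrho$, so the product is moderate. This proves the claim.

The operator $\mN$ is a sum of products of differential operators that are block diagonal over $\mU_\delta$, of $\mV_{1/\var}$, of $\mJ_\var$ (for $\sigma\ge1$ only), and of their derivatives in $(b,\var)$. Its coefficients become smooth after multiplication by a power of $h$. So by the same argument $h^{M_0}\mN$ is tempered for some $M_0$.

\emph{Step 3: the heat kernel.} Since $\mN$ is nilpotent, $(\lambda-\bA^2)^{-q-1}$ is a finite sum of products of at least $q+1$ resolvents \eqref{res} and at most $\dim B+2$ factors $\mN$. Put $M_1=M_0(\dim B+2)$. If $R_\lambda$ denotes the resolvent \eqref{res}, then $[\mD_j,R_\lambda]=R_\lambda[\mD_j,a^2P^2]R_\lambda$. So $h^{M_1}(\lambda-\bA^2)^{-q-1}$ is tempered. In a given iterated commutator, the factors other than resolvents cause a loss in $k$ and $l$ that is bounded independently of $q$, while the resolvents gain at least $2q+2$ in $k$.

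Let $\delta_{x_0}$ be the Dirac mass at $v=0$ in the coordinate $v$, times the identity matrix. By the Sobolev inequality it is bounded in $\mB^{-\dim X-1,l}$ for every $l$, and $\mD_j\delta_{x_0}=0$. Put $K=h^{M_1}\exp(-\bA^2)\delta_{x_0}$. In \eqref{contour} take $q$ large. For $\sigma\ge2$ take $\lambda_0=c^2\sigma^2$, as Proposition \ref{gap} allows. Then all the $\mD_{j_1}\cdots\mD_{j_n}K$ are $O((1+\sigma)^{-\infty})$ in every $\mB^{k,l}$. By the Sobolev inequality again, for all $i,n,j$,
\begin{equation}\label{kernel}
\sup_{p,\,x}\ \bigl|\bigl((1+\sigma)w\varrho\bigr)^j(h\nabla)^i\mD_{j_1}\cdots\mD_{j_n}K\bigr|<\infty,
\end{equation}
where half-densities are measured with the metric scaled by $h^{-2}$.

\emph{Step 4: the supertrace.} Up to a power of $h$, $\omega$ is the integral over $x_0$ of $\Str[gK(g^{-1}x_0)]$. Use a partition of unity in $x_0$. Away from the fixed points $\varrho(g^{-1}x_0)\ge c/h$, so by \eqref{kernel} the contribution is $O(h^\infty(1+\sigma)^{-\infty})$ with all its derivatives.

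Near the fixed points take invariant charts in which $g$ is linear. Write $x_0=x_1+h\xi$, where $x_1$ is fixed by $g$ and $\xi$ lies in the complementary invariant subspace. In charts of the first kind also write $x_1=(y_1,\var\zeta_1)$. The Jacobian is a monomial in $h$ and $\var$. The kernel is evaluated at $v=(g^{-1}-1)\xi$ and, in charts of the first kind, at $\zeta=\zeta_1+(h/\var)\xi^N$. By \eqref{zeta} and \eqref{kernel}, all derivatives of the integrand with respect to $(b,\sigma,\var)$ are bounded and decrease rapidly in $(\xi,\zeta_1,\sigma)$. So for large $M$ all derivatives of $h^M\omega$ are bounded and decrease rapidly in $\sigma$. This implies the proposition.
\end{proof}

The invertibility of $P_\var$ was used only for the decay as $\sigma\to\infty$.

\subsection{The limit as $\var\to0$}\label{s33}

Let $\omega'$ be the part of $\omega$ that does not contain $d\var$.

\begin{prop}\label{limit}
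For $\sigma>0$, the form $\omega'$ is smooth up to $\var=0$, where it equals $\int_{Y^g}\Ah_g(TY)\,\omega^N$.
\end{prop}

\begin{proof}
Fix $(\sigma,b)$ and discard $d\var$. By Proposition \ref{reg} it suffices to compute the limit. By \eqref{kernel}, the summand $\mK'$ and the complement of $\mU_{\delta/2}$ contribute $O(\var^\infty)$. In Step 4 above, use Fermi coordinates along $Y^g$. The base points become
\[
x_0=(\exp_{y_1}(\var\xi),\var\zeta),\qquad y_1\in Y^g,\quad\xi\in TY^\perp,\quad\zeta\in N_{y_1},
\]
with no $\zeta$ on the component $Y$. The integrand has a Laurent expansion in $\var$ whose coefficients and remainders decrease rapidly in $(\xi,\zeta)$. So it is enough to find its limit for fixed $(y_1,\xi,\zeta)$.

Regard $\sigma$ as a base variable, and give the fibres of $\widehat W=(0,\infty)\times W$ the metric $\sigma^{-2}g^{TY}$. Let $\widehat\bB_\var$ be the Bismut superconnection of this family with coefficients in $\mH$. It differs from $\bB^\mH_{\sigma\var}+d\sigma\,\partial_\sigma$ by a closed scalar one-form, which does not affect the curvature. Below, $m_\var$, ${}^\var\nabla$ and the $e_i$ refer to this family. After the dilation $Z\mapsto\var Z$, \eqref{split} turns $\bA$ into $\widehat\bB_\var+m_\var(\Phi_\var)$. Here $\Phi_\var$ is \eqref{Phi} with $\mJ$ multiplied on both sides by $\rho_{\delta/4}(\var Z)$. By \eqref{B1},
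\begin{multline}\label{square}
\bA^2=\widehat\bB_\var^2+m_\var\bigl([\nabla^\mH+d\sigma\,\partial_\sigma,\Phi_\var]\bigr)+m_\var(\Phi_\var)^2\\
-\var^2m_\var(\iota_{e_i}\nabla_{e_i}\Phi_\var)-2\var^2m_\var(\iota_{e_i}\Phi_\var)\,{}^\var\nabla_{e_i}.
\end{multline}

Use the coordinates $y=\exp_{y_1}(\var v)$, and trivialize by parallel transport for ${}^\var\nabla$ along rays from $y_1$. Every endomorphism of the Clifford module at $y_1$ is uniquely a sum $\sum_Ic(e_I)A_I$, where $I\subset\{1,\dots,\ell\}$ and the $A_I$ supercommute with $c(TY^g)$. So we can write kernels uniquely as sums of terms $m_\var(\alpha)A$, with $\alpha\in\Lambda(T^*\widehat W^g)$ and $A$ of this kind. This is Getzler's rescaling. Let $H_\var$ be the operator $\bA^2$ in this representation.

Left multiplication by $m_\var(\alpha)$, for $\alpha\in\Lambda(T^*\widehat W)$, becomes a polynomial in $\var$ whose constant term is the exterior product with $\alpha|_{\widehat W^g}$. By \eqref{B1}, our trivialization takes $m_\var$ of a smooth form to $m_\var$ of a smooth form. By \eqref{B3} and the formula for a connection in radial gauge,
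\[
\var\,{}^\var\nabla_{e_i}\longrightarrow\partial_{v_i}+\tfrac14\la R^{TY}v,e_i\ra.
\]
In particular, the last two terms of \eqref{square} tend to $0$. With \eqref{B2} we get
\[
H_\var\longrightarrow H_0=\mathscr H+F^N,\qquad\mathscr H=-\sum_i\bigl(\partial_{v_i}+\tfrac14\la R^{TY}v,e_i\ra\bigr)^2,
\]
with all forms evaluated at $y_1$ and restricted to $\widehat W^g$. The convergence holds in the Schwartz topology on each compactly supported smooth function of $(v,Z)$, and likewise for the transposes.

Let $f_\var$ be $\phi\,(\lambda-\bA^2)^{-1}\delta_{x_0}$ in this representation, with its $\mK'$ component discarded. We normalize the source to be the unit Dirac mass $\delta_{(\xi,\zeta)}$. The change of trivialization and the rescaling have poles of finite order in $\var$. So by Step 3 above, $f_\var$ has a Laurent expansion in the space $\mathscr S'$ of tempered distributions, with bounds polynomial in $|\lambda|$. On every compact set, $(\lambda-H_\var)f_\var=\delta_{(\xi,\zeta)}$ for small $\var$.

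The part of $H_0$ of form degree $0$ is
\[
-\Delta_v+\bigl(\sigma D^N+a(\sigma)L+\sigma\chi(\sigma)\mJ\bigr)^2.
\]
The estimates of Step 1, on Euclidean space, show that its resolvent at $\lambda\notin[0,\infty)$ preserves the Schwartz space. The rest of $H_0$ is nilpotent, so $\lambda-H_0$ is bijective on $\mathscr S'$. The leading coefficient of a pole of $f_\var$ would lie in its kernel. Hence there is no pole, and $f_\var\to(\lambda-H_0)^{-1}\delta_{(\xi,\zeta)}$.

By \eqref{contour} with $q=\lambda_0=0$, the rescaled heat kernel converges as a distribution to the kernel of $e^{-H_0}=e^{-\mathscr H}e^{-F^N}$. By \eqref{kernel} it has a Laurent expansion in $C^\infty$, so it also converges pointwise.

If $A$ supercommutes with $c(TY^g)$, then $g\,c(e_I)A$ is a supercommutator unless $I=\{1,\dots,\ell\}$. So the supertrace selects the coefficient of $e^1\wedge\dots\wedge e^\ell$, with a factor $\var^\ell$. The change of variables contributes $\var^{-\dim Y}\var^{\dim Y-\ell}$, and these powers cancel. Mehler's formula \cite[Chapters 4 and 6]{BGV} gives
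\[
\int_{TY^\perp}e^{-\mathscr H}(g^{-1}\xi,\xi)\,d\xi=(4\pi)^{-\ell/2}{\det}^{-1/2}(1-g|_{TY^\perp})\,\Ah_g(TY).
\]
The integral over $\zeta$, together with the contribution of $\mE_Y^\op$, gives $\Str[c(e_1)\cdots c(e_\ell)\,g\,e^{-F^N}]$. The product of the two is $\Ah_g(TY)\omega^N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Take $V=W$, $\mK=\mE$, $L=\mV$ and $\mE_Y=0$, and let $\sigma<1$. In this range the proofs of Propositions \ref{reg} and \ref{limit} use no invertibility. Write the form in Proposition \ref{local} as $\omega_1(t)+dt\wedge\omega_0(t)$. Then
\[
\omega'=\omega_1(\sigma\var)+\var\,d\sigma\wedge\omega_0(\sigma\var),\qquad\omega^N=\ch_g(\nabla^\mE+\mV).
\]
So $\omega_1(t)$ and $t\omega_0(t)$ are smooth at $t=0$. The first has the stated value there, and the second vanishes there. Hence $\omega_0$ is smooth too.
\end{proof}

The same proof gives the properties of $\omega^N$ stated in Section \ref{s23}. We apply it to the fibres $N_y$ over $W^g$, with the potential $L$. A single Euclidean chart suffices, and we take $w=(1+|Z|^2)^{1/2}$. The derivatives of $L$ along $N_y$ are bounded, as Step 1 requires. All other coefficients grow polynomially, so they are moderate, and the factor $w$ in \eqref{kernel} gives integrability over $N_y$. The variables $c(TY)$ supercommute with $F^N$ and are not rescaled. For $\sigma\le1$ the summand $\mE_Y^\op$ splits off, so the value at $\sigma=0$ is $\Ah_g(N)\vartheta_g-\ch_g(\nabla^{\mE_Y})$. The decay as $\sigma\to\infty$ follows from \eqref{contour} and the invertibility of $Q+\mJ$.

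\subsection{End of the proof}\label{s34}

We prove \eqref{main} over $B'$, with $T=\var^{-2}$. The theorem then follows by pull-back under $b\mapsto(T(b)^{-1/2},b)$.

\smallskip
\emph{The model case.} Over $[0,1]_r\times B'$ put
\[
C_t=\bigl(1-\chi(t/\var)\bigr)\mV_{r/\var}+t\bigl((1-r)\chi(t)+r\chi(t/\var)\bigr)\mA_T,
\qquad\eta=\tilde\eta_g(\mF,C).
\]
Then $\eta|_{r=0}=\tilde\eta_g(\mF,\mA_T)$. At $r=1$ the substitution $t=\sigma\var$ gives the superconnection \eqref{A}, so
\[
\eta|_{r=1}=-\int_0^\infty[\omega]^{d\sigma}d\sigma.
\]
By \eqref{hom} and \eqref{deta},
\begin{equation}\label{step}
\tilde\eta_g(\mF,\mA_T)=\eta|_{r=1}-\int_0^{1/\var}\Bigl[\int_{X^g}\Ah_g(TX)\beta\Bigr]^{ds}ds-d\int_0^1[\eta]^{dr}dr.
\end{equation}

We now remove the poles of $\omega$. For $\sigma\le1$, the form $(\sigma\var)^M\omega$ is smooth up to the corner $\sigma=\var=0$, by Proposition \ref{reg}. For $\var>0$ it vanishes to order $M$ at $\sigma=0$, by Proposition \ref{local} over the base $B'$. By continuity and Taylor's formula it is divisible by $\sigma^M$. So $\var^M\omega$ is smooth on $\sigma\ge0$, $\var\ge0$. In the same way, Proposition \ref{limit} shows that $\var^M\omega'$ is divisible by $\var^M$. So $\omega'$ is smooth on $\sigma\ge0$, $\var\ge0$. These divisions preserve the rapid decay in $\sigma$.

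Put
\[
\Lambda=\eta|_{r=1}+\int_{1/\var}^\infty\Bigl[\int_{X^g}\Ah_g(TX)\beta\Bigr]^{ds}ds-\int_{Y^g}\Ah_g(TY)\tilde\eta_g^N,
\]
and write $\Lambda=\Lambda_1+d\var\wedge\Lambda_0$. By the preceding paragraph and Propositions \ref{current} and \ref{limit}, $\Lambda_1$ and $\var^M\Lambda_0$ are smooth up to $\var=0$, and $\Lambda_1$ vanishes there. By \eqref{step} and \eqref{deta}, $d\Lambda$ is pulled back from $B$. So $d\Lambda=d^B\Lambda_1$ is independent of $\var$, and letting $\var\to0$ shows that $d\Lambda=0$. In particular $d^B\Lambda_0=\partial_\var\Lambda_1$.

Let $\mathrm{f.p.}\int_0^\var\Lambda_0\,d\var$ be the constant term in the expansion of $\int_{\var'}^\var\Lambda_0\,d\var$ in powers of $\var'$ and $\log\var'$. Taking this constant term commutes with $d^B$. Hence
\[
d\Bigl(\mathrm{f.p.}\int_0^\var\Lambda_0\,d\var\Bigr)=d\var\wedge\Lambda_0+\Lambda_1=\Lambda.
\]
Thus \eqref{step} becomes
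\begin{multline}\label{modelcase}
\tilde\eta_g(\mF,\mA_T)-\int_{X^g}\Ah_g(TX)\gamma_g=\int_{Y^g}\Ah_g(TY)\tilde\eta^N_g\\
+d\Bigl(\mathrm{f.p.}\int_0^\var\Lambda_0\,d\var-\int_0^1[\eta]^{dr}dr\Bigr).
\end{multline}

\smallskip
\emph{The general case.} Let $\Delta\in\Omega([0,1]_u\times B')$ be the left-hand side of \eqref{modelcase} for the family of Lemma \ref{deform}. It is defined by our choice of $\var_0$. By \eqref{deta} and \eqref{dgamma},
\[
d\Delta=\int_{Y^g}\Ah_g(TX,\overline\nabla)\,\vartheta_g-\int_{Y^g}\Ah_g(TY)\ch_g(\nabla^{\mE_Y}).
\]
On the right, only $\Ah_g(TX,\overline\nabla)$ depends on $u$ or contains $du$. So \eqref{hom} and \eqref{CS} give
\[
\Delta|_{u=0}=\Delta|_{u=1}+\int_{Y^g}\widetilde{\Ah}_g\,\vartheta_g-d\int_0^1[\Delta]^{du}du.
\]
The normal family does not depend on $u$. Applying \eqref{modelcase} at $u=1$, we obtain \eqref{main} with
\begin{equation}\label{Theta}
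\Theta_{g,T}=\Bigl(\mathrm{f.p.}\int_0^\var\Lambda_0\,d\var-\int_0^1[\eta]^{dr}dr-\int_0^1[\Delta]^{du}du\Bigr)\Big|_{\var=T^{-1/2}},
\end{equation}
where $\Lambda$ and $\eta$ are those of the data at $u=1$.

The conditions imposed on $\delta$ and $\var_0$ concern each fibre separately. The deformation, the superconnections and their Chern character forms commute with base change, and so do the integrals and the finite part in \eqref{Theta}. This proves Theorem \ref{mainthm}.\qed

\end{document}
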